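\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\vspace{0.1in}\noindent{\it --- #1\ }}

\begin{document}

\title{Exact scaling exponents of a growing social network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a growing network model in which newcomers are introduced to the
friends of the member who invited them. We determine, with proofs, the
degree exponent $\gamma$ and the exponent $\alpha$ of the local clustering
$C(k)\sim k^{-\alpha}$. Unequal sociability, or a delay in recording ties,
can push $\alpha$ below the value $1$ usually associated with local growth.
A two-parameter rule gives any $\gamma>2$ together with the value
$\alpha=1/3$ that Cs\'anyi and Szendr\H oi measured but could not reproduce.
One round of snowball recruitment then produces two degree regimes, with
exponents $\gamma-1$ and $\gamma$. We also obtain both exponents of
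V\'azquez's connecting nearest neighbour algorithm, and prove that its
mean-field law $C(k)\sim 1/k$ fails when edges are added often enough.
\end{abstract}

\maketitle

Networks of very different origin combine short paths with many
triangles~\cite{ws}, broad degree distributions~\cite{ba}, and a local
clustering $C(k)$ that falls with the degree $k$~\cite{rb}. In the WIW
acquaintance network, Cs\'anyi and Szendr\H oi~\cite{cs} found
$P(k)\sim k^{-1}$ below a critical degree, $P(k)\sim k^{-2}$ above it, and
$C(k)\sim k^{-0.33}$. They proposed a growth model based on invitations and
introductions. Its degree distribution was obtained by simulation, with a
mean-field argument for the tail, and its clustering showed no power law.
Here we compute both exponents exactly for another family of models built
from the same two ingredients.

\head{The new model}
Mean-field theory associates local growth with
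$C(k)\sim1/k$~\cite{vaz,book}, although simulations of the connecting
nearest neighbour (CNN) algorithm showed a slope near $0.6$~\cite{vaz}. For
copying with a fixed probability, the degree exponent and triangle counts
were derived in~\cite{bhat}. Local limits, degree tails and subgraph counts
have recently been treated rigorously~\cite{dey1,dey2}, and the effect of
heterogeneous copying on clustering was studied in~\cite{falk}. Clustering
exponents other than $1$ have been proved for static geometric
graphs~\cite{hyp,sirg}, and $C(k)$ is known for triadic closure of a static
backbone~\cite{cir}. We know of no derivation of such an exponent for
copying or for the CNN rule.

Fix a rate $\rho\in(0,\infty]$ and the law of a random variable
$p\in[0,1]$, with $p_1=\E p>0$ and $p_2=\E p^2$. The network grows from one
node by three rules.
\begin{itemize}
\item Each node invites newcomers at rate $1$. The tie between a newcomer
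and its host is \emph{recorded} at once.
\item The newcomer draws its own $p$. It is introduced to every current
neighbour of the host and accepts each independently with probability $p$.
An accepted introduction is a \emph{pending} tie.
\item Each pending tie is recorded at rate $\rho$, or immediately if
$\rho=\infty$. The edges of the network are the recorded ties.
\end{itemize}
Constant $p$ with $\rho=\infty$ is the copying model of~\cite{bhat}. We
will show that the CNN algorithm has the same limit as $p=1$ with a
suitable $\rho<1$. We assume the sparseness condition
\begin{equation}\label{sparse}
2p_1<1+1/\rho .
\end{equation}

The exponents involve two functions of $p$ and of an age $a$. Let
$\lambda>0$ solve $\lambda(1+\lambda/\rho)=p_1$, put $\nu=2\lambda+\rho$,
and define
\begin{equation}\label{g}
g(p,a)=p\,\frac{\rho}{\nu}\,e^{\lambda a}(1-e^{-\nu a}).
\end{equation}
Next consider a branching process with six types $(j,e)$, where
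$j\in\{0,1,2\}$ and $e\in\{0,1\}$, and with rates
\begin{equation}\label{rates}
\begin{array}{ll}
(j,e)\text{ becomes }(j+1,e): & (2-j)\rho,\\
(j,0)\text{ becomes }(j,1): & \rho,\\
(j,1)\text{ gives birth to }(j-1,0): & jp_2 .
\end{array}
\end{equation}
Let $H_{ee'}(p,a)$ be $p^2$ times the mean number of individuals of type
$(2,e')$ at time $a$, starting from one of type $(0,e)$. For $\rho=\infty$
only $e=1$ occurs, and $g=pe^{p_1a}$, $H=p^2e^{2p_2a}$. Set
\begin{align*}
G(z)&=\E\int_0^\infty e^{-a}g^z\,da,\\
M(z)&=\E\int_0^\infty e^{-a}g^zH\,da,
\end{align*}
where $p=0$ contributes zero. For real $\theta$, let $r(\theta)$ be the
largest eigenvalue of the matrix $M(\theta)$.

\smallskip\noindent{\bf Theorem.}
{\it The empirical joint distribution of the degree $K$ and the number of
triangles at a node converges in probability to a deterministic law $\pi$.
The equations
\[
G(\kappa)=1,\qquad r(s)=1
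\]
have unique roots $\kappa>1$ and $s>-1$, and $s\ge\kappa-2$. Put
\begin{equation}\label{main}
\gamma=1+\kappa,\qquad \alpha=\min(1,\,2+s-\kappa).
\end{equation}
For each $\Lambda>1$, let $C_\Lambda(k)$ be the mean local clustering under
$\pi$, given $k<K\le\Lambda k$. As $k\to\infty$,
\begin{gather}
\pi(k<K\le\Lambda k)\sim A\int_k^{\Lambda k}y^{-\gamma}dy,\label{deg}\\
C_\Lambda(k)=\begin{cases}
(A_\Lambda+o(1))\,k^{-\alpha}&\text{if }\alpha<1,\\
k^{-1+o(1)}&\text{if }\alpha=1,
\end{cases}\label{clu}
\end{gather}
with constants $A,A_\Lambda>0$.}
\smallskip

The mechanism is inheritance. Each generation multiplies the degree by
about $g$, and the mean number of ties in the neighbourhood by $H$. A
calculation that follows one node through its life misses these products.
The next three sections give the proof. Constants implied by $\lesssim$ and
$\asymp$ never depend on $a$, on the sampled value of $p$, or on the host.

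\head{Time development}
The expected number of nodes at time $t$ is $e^t$. The expected numbers
$E$ and $U$ of recorded and pending ties obey
\begin{equation}\label{ode}
\dot E=e^t+\rho U,\qquad \dot U=2p_1E-\rho U,
\end{equation}
or $\dot E=e^t+2p_1E$ if $\rho=\infty$. The homogeneous system grows at the
rate $\beta>\lambda$ given by $\beta(1+\beta/\rho)=2p_1$.
Condition~(\ref{sparse}) says that $\beta<1$. Hence $E+U=O(e^t)$, and
\[
e^{-t}E\to m=\frac{1+1/\rho}{1+1/\rho-2p_1}.
\]

The \emph{state} of a node is the graph formed by its neighbours and the
ties among them, marked $e=0$ if pending and $e=1$ if recorded. It has $K$
vertices, and its tie counts form a row vector $T=(T_0,T_1)$ with
$|T|=T_0+T_1\le K^2$. Thus $T_1$ counts the triangles at the node. Let
$\pi_t$ be $e^{-t}$ times the expected number of nodes in each state.

These laws converge. To see this, we use a fringe argument in the spirit
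of~\cite{aldous}. Fix $\ell<t$. Each node present at time $t-\ell$ heads a
\emph{family}, consisting of itself and its descendants through later
invitations. Restricted to their internal ties, the families are
independent copies of the whole process run for time $\ell$. The expected
numbers of ties between families obey~(\ref{ode}) without the source term,
so at time $t$ they are $O(e^{t-\ell+\beta\ell})$. A node with no such tie
has the same state in the network as in its family. In total variation,
therefore,
\begin{equation}\label{tv}
\|\pi_t-\pi_\ell\|\lesssim e^{-(1-\beta)\ell},
\end{equation}
and $\pi_t$ has a limit $\pi$.

For fixed $\ell$, the law of large numbers over families shows that the
empirical law of the states within families tends to $\pi_\ell$. The number
of nodes divided by $e^t$ has an almost surely positive limit. By Markov's
inequality, the fraction of nodes with a tie to another family is thus
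small in probability when $\ell$ is large. This proves convergence of the
empirical law to $\pi$, and likewise of the edge/node ratio to $m$. The
argument applies to any finite initial configuration.

As the next section shows, the state of a newcomer at age $a$ depends on
the past only through the state of its host at the invitation. Let $Q_a$ be
this transition kernel, averaged over $p$. Sorting nodes by age gives
$\pi_t=\int_0^te^{-a}\pi_{t-a}Q_a\,da$, up to mass $e^{-t}$ from the first
node. Consequently
\begin{equation}\label{stat}
\pi=\pi Q,\qquad Q=\int_0^\infty e^{-a}Q_a\,da ,
\end{equation}
and $K\ge1$ under $\pi$.

\head{Inheritance of neighbourhoods}
Fix a host with counts $K\ge1$ and $T$, and a newcomer $w$ with given $p$.
Write $K',T'$ for the counts of $w$ at age $a$. A given neighbour of the
host is a neighbour of $w$ at that age with probability $q=p(1-e^{-\rho a})$,
where $q=p$ if $\rho=\infty$.

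Once the tie between $w$ and a node is recorded, that node's new invitees
acquire ties to $w$ at total rate $p_1$. Each neighbour $x$ of the host
therefore founds a two-type branching process of pending and recorded ties
to $w$, which we call its \emph{branch}. Let $\xi_x$ count the recorded
ones. Then
\[
K'=\xi_0+\sum_x\xi_x ,
\]
where $\xi_0\ge1$ counts the branches of the host and of the invitees of
$w$. Given $p$, the terms are independent. The mean equations of a branch
are $\dot n_0=p_1n_1-\rho n_0$ and $\dot n_1=\rho n_0$, with $n_0(0)=p$ and
$n_1(0)=0$. They give $\E\xi_x=g\asymp qe^{\lambda a}$, and
$g\le e^{\lambda a}$.

Let $W$ be the population of a branch, or of all the branches in $\xi_0$,
weighted by the positive eigenvector for $\lambda$. It makes bounded jumps
at rate $O(1+W)$, so
\[
\tfrac{d}{da}\E W^j\le j\lambda\,\E W^j+O(1+\E W^{j-1}).
\]
Induction gives $\E W^j\lesssim e^{j\lambda a}$. Hence
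$\E\xi_x^j\lesssim qe^{j\lambda a}$, and the Marcinkiewicz--Zygmund
inequality yields, for every $j$,
\begin{equation}\label{mom}
\|K'-gK\|_j\lesssim\sqrt K\,e^{\lambda a}.
\end{equation}
This bound does not use~(\ref{sparse}).

Now consider triples $\{w,x,y\}$ in which all three pairs are ties. Such a
triple has type $(j,e)$ if $j$ of its two ties at $w$ are recorded and $xy$
has mark $e$. If $xw$ and $xy$ are both recorded, each invitee $x'$ of $x$
creates the triple $\{w,x',y\}$ with probability $p_2$. The two ties of
$x'$ start as pending. Expected numbers of triples thus evolve
by~(\ref{rates}), and $T'_e$ counts those of type $(2,e)$.

Every triple is created when its youngest node arrives. If that node is
not $w$ and its host is outside the triple, the triple has a unique parent
of the kind just described. Tracing parents back gives
\[
T'=T^\circ+\sum_{xy}\tau_{xy}.
\]
Here $xy$ runs over the ties in the state of the host of $w$, and
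$\tau_{xy}$ counts the descendants of $\{w,x,y\}$. The mean of $\tau_{xy}$
is row $e$ of $H$, where $e$ is the mark of $xy$. The term $T^\circ$ counts
descendants of triples that contain the host of their youngest node.

The process~(\ref{rates}) is irreducible; let $\mu$ be its growth rate.
Ignoring $j$ and using $jp_2\le2p_1$, comparison with~(\ref{ode}) gives
$\mu\le\beta<1$. The triples counted by $\tau_{xy}$ are distinct pairs from
two independent branches, so
\begin{equation}\label{tau}
|\tau_{xy}|\le\xi_x\xi_y,\qquad \E|\tau_{xy}|\le g^2 .
\end{equation}
Also $\tau_{xy}=0$ unless $wx$ and $wy$ are both recorded by age $a$, and
recording ties earlier only adds descendants. Hence
\begin{equation}\label{H}
\E|\tau_{xy}|\lesssim q^2e^{\mu a},
\end{equation}
while irreducibility gives $H_{ee'}\asymp p^2e^{\mu a}$ for $a\ge1$.

At most $K$ of the triples founding $T^\circ$ are created with $w$. Later
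ones come from invitations by $w$ or by its neighbours, at a rate at most
twice the current degree of $w$. Integrating over their creation time,
\begin{equation}\label{imm}
\E|T^\circ|\lesssim K(1+a)\,e^{\max(\lambda,\mu)a}.
\end{equation}

Put $\theta_*=(1-\mu)/\lambda>0$, $\theta={\rm Re}\,z$,
$\theta^+=\max(\theta,0)$ and $D=|K'^z-(gK)^z|$. Let
$\langle\cdot\rangle$ denote expectation given the state of the host, now
averaged also over $p$ and over $a$ with density $e^{-a}$.

\smallskip\noindent{\bf Lemma.}
{\it Uniformly on compact subsets of each range of $z$, and for some
$\delta>0$ depending on the subset,}
\begin{align}
\langle D\rangle&\lesssim K^{\theta-\delta},
 &&1\le\theta<1/\lambda,\label{L1}\\
\langle|\tau_{xy}|D\rangle&\lesssim K^{\theta-\delta},
 &&-1<\theta<\theta_*,\label{L2}\\
\langle|T^\circ|K'^\theta\rangle&\lesssim K^{1+\theta^+},
 &&\theta<\min(\theta_*,\tfrac1\lambda-1).\label{L3}
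\end{align}

To prove this, fix a small $\eta>0$, put $d=K^{-1/2+\eta}e^{\eta a}$, and
let $\Omega$ be the event $|K'-gK|\le dKe^{\lambda a}$. By~(\ref{mom}), its
complement has probability $O((Ke^a)^{-N})$ for every $N$. That complement
is negligible in all three bounds by H\"older's inequality. Here we use
$|T^\circ|\le K'^2$, $\|\tau_{xy}\|_2\lesssim qe^{2\lambda a}$ and
$q\|D\|_4\lesssim(Ke^a)^{\theta^+}$, the last without the factor $q$ if
$\theta\ge0$.

On $\Omega$ there are two cases. If $g\ge2de^{\lambda a}$, then
$K'\asymp gK$, and the mean value theorem gives
\[
D\lesssim d\,q^{\theta-1}K^\theta e^{\lambda\theta a}.
\]
Otherwise $q\lesssim d$ and $1\le K'\le3dKe^{\lambda a}$, so
\[
D\lesssim\begin{cases}
d^\theta K^\theta e^{\lambda\theta a}&\text{if }\theta\ge0,\\
1+q^\theta K^\theta&\text{if }\theta<0.
\end{cases}
\]
For $\theta\ge1$, both cases give
$D\lesssim K^{\theta-1/2+\eta}e^{(\lambda+\eta)\theta a}$, which
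proves~(\ref{L1}). For $\theta>-1$, both give
\[
q^2D\lesssim(K^{\theta-1/2+\eta}+K^{-1+2\eta})\,
e^{(\lambda\theta^++O(\eta))a}.
\]
With~(\ref{H}) and $\mu+\lambda\theta^+<1$, this proves~(\ref{L2}).
Finally, $K'^\theta\lesssim(Ke^{(\lambda+\eta)a})^{\theta^+}$ on $\Omega$,
and~(\ref{imm}) gives~(\ref{L3}).

\head{The scaling exponents}
The function $G$ is convex and diverges as $\theta\uparrow1/\lambda$, and
$G(1)=p_1/(1+1/\rho-p_1)<1$. Thus $\kappa\in(1,1/\lambda)$ exists and is
unique, and $G'(\kappa)>0$. The matrix $M(\theta)$ is finite and positive
on $(-1,\theta_*)$, and its entries diverge at $\theta_*$. Since they are
log-convex, so is $r$~\cite{kingman}. By~(\ref{tau}),
$r(\theta)\le G(\theta+2)<1$ for $-1<\theta<\kappa-2$. Hence $s$ exists and
is unique, $s\ge\kappa-2$, and $r'(s)>0$.

We use three standard tools. First, suppose $f,b\ge0$ and $Qf\le cf+b$,
with $0<c<1$ and $\pi(b)<\infty$. Then $\pi(f)<\infty$. Indeed, iteration
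and~(\ref{stat}) give
\[
\pi(f\wedge L)\le\pi(c^nf\wedge L)+\pi(b)/(1-c),
\]
and we let $n\to\infty$ and then $L\to\infty$.

The other two concern a series $\sum_kc_kk^z$ with $c_k\ge0$ that converges
for ${\rm Re}\,z<\theta_0$~\cite{mv}. If it extends analytically to a
neighbourhood of $\theta_0$, it converges at some $\theta>\theta_0$
(Landau). If its difference from $A/(\theta_0-z)$ extends continuously to
the line ${\rm Re}\,z=\theta_0$, then
$\sum_{k\le y}k^{\theta_0+1}c_k\sim Ay$ (Wiener--Ikehara). For $A>0$,
partial summation then gives, for any real $u$,
\begin{equation}\label{WI}
\sum_{k<j\le\Lambda k}j^{u}c_j\sim
A\int_k^{\Lambda k}y^{u-\theta_0-1}dy .
\end{equation}

The degree argument follows the implicit renewal method for branching in a
random environment~\cite{kks,goldie}. By~(\ref{L1}) and the first tool,
$Z(z)=\pi(K^z)$ converges for ${\rm Re}\,z<\kappa$. Stationarity gives
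\[
Z(z)(1-G(z))=R(z):=\pi\bigl(\langle K'^z-(gK)^z\rangle\bigr).
\]
By~(\ref{L1}), $R$ is analytic in a neighbourhood of the line
${\rm Re}\,z=\kappa$. As $g$ is continuous and strictly increasing in $a$
when $p>0$, we have $|G(z)|<1$ on this line except at $\kappa$. Moreover
$R(\kappa)>0$ by Jensen's inequality, because $\kappa>1$ and $K'$ has mean
at least $gK+1$ given $p$ and $a$. Now~(\ref{WI}) proves~(\ref{deg}), with
$A=R(\kappa)/G'(\kappa)$.

For clustering we weight the ties by a power of the degree. Let
$\psi_\theta$ be a positive right eigenvector of $M(\theta)$, and put
$f_\theta=(T\psi_\theta)K^\theta$. For $-1<\theta<\min(s,\kappa-1)$, the
Lemma gives
\[
Qf_\theta\le r(\theta)f_\theta+O(|T|K^{\theta-\delta})+O(K^{1+\theta^+}).
\]
The middle term is at most $(1-r(\theta))f_\theta/2$ for large $K$, and is
bounded for the remaining $K$. The last term is $\pi$-integrable. Hence the
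vector $Y(z)=\pi(TK^z)$ converges for ${\rm Re}\,z<\min(s,\kappa-1)$.

Suppose that $s<\kappa-1$. Stationarity gives
\[
Y(z)(I-M(z))=\pi\bigl(\langle T'K'^z\rangle-K^z\,TM(z)\bigr).
\]
By~(\ref{L2}) and~(\ref{L3}), the right side is analytic in a neighbourhood
of the line ${\rm Re}\,z=s$. At other points of this line than $s$, every
entry of $M(z)$ has modulus strictly below that of $M(s)$, so $I-M(z)$ is
invertible. Since $r'(s)>0$, the function $Y$ has at most a simple pole at
$s$. Its residue is a multiple of the positive left eigenvector of $M(s)$.

This residue is not zero. Otherwise Landau's theorem would make $Y(\theta)$
finite for some $\theta>s$. Take $\theta$ close to $s$ and choose
$s<\theta'<\theta$ with $\theta-\theta'<\delta$. Then
$r(\theta)>r(\theta')>1$. For a large constant $L$, define
\[
\chi(K)=\psi_\theta K^\theta-L\psi_{\theta'}K^{\theta'},\qquad
F=\sum_eT_e\,\chi_e(K)^+ .
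\]
For a tie $xy$ with mark $e$, estimate~(\ref{L2}) gives
\begin{multline*}
\langle\tau_{xy}\chi(K')\rangle\ge r(\theta)\chi_e(K)\\
+LK^{\theta'}\bigl[(r(\theta)-r(\theta'))\psi_{\theta',e}
-O(L^{-1}+K^{-\delta})\bigr].
\end{multline*}
The condition $\chi_e(K)>0$ forces $K^{\theta-\theta'}\gtrsim L$. For large
$L$, the bracket is therefore positive whenever $\chi_e(K)>0$. All other
ties contribute nonnegatively to $QF$, so $QF\ge r(\theta)F$. But $\pi(F)$
is finite. It is also positive, since a node can lie in a triangle and have
arbitrarily many invitees. This contradicts $\pi Q=\pi$.

We can now apply~(\ref{WI}) to $c_k=\pi(T_1;K=k)$ with $u=-2$. It shows that
\[
\pi\Bigl(\frac{2T_1}{K(K-1)};\,k<K\le\Lambda k\Bigr)
\]
is asymptotic to a positive multiple of $k^{-s-2}$. Division
by~(\ref{deg}) proves the first case of~(\ref{clu}).

If $s\ge\kappa-1$, the finiteness of $Y(\theta)$ for all $\theta<\kappa-1$
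gives $C_\Lambda(k)\le k^{-1+o(1)}$. Conversely, every edge created by an
introduction lies in a triangle. A node with $J$ invitees thus has
$T_1\ge(K-1-J)/2$. By~(\ref{stat}), $J$ is Poisson with an exponential
mean, so its tail is geometric. Hence $C_\Lambda(k)\gtrsim1/k$, and the
Theorem is proved.

\head{Network modelling}
For immediate recording the exponents take a simple form. We have
\[
G(z)=\frac{\E p^z}{1-p_1z},\qquad M(z)=\frac{\E p^{z+2}}{1-2p_2-p_1z}.
\]
With $\phi(z)=p_1z+\E p^z$, the Theorem gives $\gamma=1+\kappa$ and
$\alpha=\min(1,\alpha_0)$, where $\kappa>1$ and $\alpha_0\ge0$ solve
\begin{equation}\label{simple}
\phi(\kappa)=1,\qquad \phi(\kappa+\alpha_0)=1+2\E[p(1-p)].
\end{equation}
For constant $p<1/2$, the first equation is that of~\cite{bhat}. In this
case $\phi(\kappa+1)<1+p<1+2p(1-p)$, so $\alpha=1$.

Now let $p=b$ with probability $h$, and $p=0$ otherwise. For $\alpha<1$,
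equations~(\ref{simple}) become
\[
h=\frac1{b\kappa+b^\kappa},\qquad
\alpha-b^{\kappa-1}(1-b^\alpha)=2(1-b).
\]
Given any $\kappa>1$ and $0\le\alpha<1$, the second equation has a root
$b\in(1/2,1]$, by comparison of its two sides at the endpoints. For such
$b$, the function $bz+b^z$ increases strictly on $z\ge1$. Hence $h<1$ and
$p_1=hb<1/2$, as required.

In particular, $\alpha=1/3$ occurs with every $\gamma>2$. As
$\gamma\downarrow2$, the parameters tend to the solution of
$b^{1/3}+2b=8/3$ and $h=1/(2b)$, namely $b\approx0.858$ and
$h\approx0.583$. These networks are small worlds. Their mean clustering has
a positive limit, and they are spanned by a random recursive tree, whose
height is logarithmic~\cite{pittel}.

The two degree regimes arise from recruitment. Cs\'anyi and Szendr\H oi
regarded WIW as a snowball sample of an underlying graph. Take our network
as that graph, and let each neighbour of a person recruit them
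independently with probability $\varepsilon$. A person of degree $k$ joins
with probability $\omega(k)=1-(1-\varepsilon)^k$, a familiar form of
sampling bias~\cite{kurant}. Different people join independently given the
graph, so the limiting law of recruits is $\pi$ weighted by $\omega(K)$.

Since $\omega$ is concave and $\omega(0)=0$, it varies by a factor of at
most $\Lambda$ on $[k,\Lambda k]$. Subdividing the bins in~(\ref{deg})
shows that the fraction of recruits in such a bin is asymptotic to
\[
\frac{A}{\pi(\omega)}\int_k^{\Lambda k}y^{-\gamma}\omega(y)\,dy
\]
as $k\to\infty$, uniformly in $\varepsilon$. On logarithmic bins, up to
normalization,
\[
P(k)\sim\begin{cases}
\varepsilon\,k^{-(\gamma-1)}&\text{if }1\ll k\ll1/\varepsilon,\\
k^{-\gamma}&\text{if }k\gg1/\varepsilon .
\end{cases}
\]
The weighting changes $C_\Lambda(k)$ by a factor of at most $\Lambda$, so
$\alpha$ is the same in both regimes. The three exponents approach the WIW
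values $(1,2,1/3)$ as $\gamma\downarrow2$, with
$k_{\rm crit}=1/\varepsilon$.

We finally treat the CNN algorithm~\cite{vaz}, in the form in which
potential edges are created on arrival only. With probability $1-u$, a new
node joins a uniform host and receives potential edges to all the host's
neighbours. With probability $u\in(0,1)$, a uniform potential edge, if
there is one, becomes an edge. We claim that \emph{the Theorem holds for
this algorithm, with $p=1$ and $\rho=u/(2-u)$}.

Put $\vartheta=u/(1-u)$. Let each of the $n$ current nodes invite at rate
$1$, and attempt conversions at total rate $\vartheta n$. The jump chain is
the algorithm. If there are $U$ pending ties, each is recorded at rate
$\rho_t=\vartheta n/U$. We show that $\rho_t\to\rho$ almost surely.

Let $E_n$ and $U_n$ be the numbers of recorded and pending ties just before
node $n+1$ arrives, and let $X_n$ be the degree of its host. Then $X_n$ has
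conditional mean $2E_n/n$, and
\begin{equation}\label{count}
E_n+U_n=n-1+\sum_{i<n}X_i .
\end{equation}
There have been $(\vartheta+o(1))n$ attempts, so
$E_n\le(1+\vartheta+o(1))n$. The nodes of degree above $n^{3/4}$ thus span
only $O(n^{1/2})$ edges. It follows that $X_n{\bf1}_{\{X_n\le n^{3/4}\}}$
has conditional mean at least $E_n/n-o(1)$ and conditional variance
$O(n^{3/4})$. With $\zeta=\liminf E_n/n$, the martingale strong law gives
\[
E_n+U_n\ge(1+\zeta-o(1))n .
\]

Let $n'\le n$ be the network size at the last attempt that found no pending
tie, or $1$ if there was none. All ties were recorded at that moment, and
all later attempts succeeded. Hence
\[
E_n\ge(1+\zeta)n'+(1+\vartheta)(n-n')-o(n).
\]
This forces $\zeta=1+\vartheta$. Thus $U_n\ge(1-o(1))n$, and eventually
$\rho_t\le\vartheta+1$.

Give each tie a unit exponential threshold, and record it when the integral
of the rate since its creation exceeds the threshold. In this coupling a
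higher rate only adds edges. From a sufficiently late time on, the graph is
therefore contained in one with constant rate $\vartheta+1$, for which
$\lambda<1$. In that graph, (\ref{mom}) gives
$\E K'^j\le(2K^j+O(1))e^{j\lambda a}$. For large $j$, the expected sum
$S(t)$ of the $j$th powers of the degrees then obeys
\[
S(t)\le O(e^{j\lambda t})+2\int_0^te^{j\lambda a}S(t-a)\,da ,
\]
so $S(t)=O(e^{(j\lambda+2)t})$. Take $j$ with $\lambda+3/j<1$. By Markov's
inequality and the Borel--Cantelli lemma at integer times, the maximum
degree is almost surely $O(n^{\lambda+3/j})$. The martingale strong law now
applies to $X_n$ itself. Equation~(\ref{count}) gives
$U_n/n\to2+\vartheta$, that is, $\rho_t\to\rho$.

For any $\rho_-<\rho<\rho_+<1$, the graph is thus sandwiched between those
with constant rates $\rho_\pm$, restarted at a late fixed time, with
probability arbitrarily close to $1$. Both $K$ and $T_1$ increase with the
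edge set. Also $\pi$ is continuous in $\rho$, since each $\pi_\ell$ is
continuous and~(\ref{tv}) is locally uniform in $\rho$. Letting
$\rho_\pm\to\rho$ proves the claim.

By~(\ref{g}), the CNN degree exponent is $1+\kappa$, where
\[
(\rho/\nu)^\kappa\,
B\Bigl(\frac{1-\lambda\kappa}{\nu},\,\kappa+1\Bigr)=\nu
\]
and $B$ is the beta function. For example,
$G(2)=2\rho^2/[(1+\rho)(1-2\rho)]$ for $\rho<1/2$, so $\gamma=3$ exactly at
$u=(\sqrt{17}-3)/2$.

The clustering exponent is given for every $u$ by~(\ref{main}). It satisfies
\[
\alpha<3-\gamma<1\qquad\text{for }u\ge6/7 .
\]
To see this, it suffices to show that $r(0)>1$, for then $s<0$.
Start~(\ref{rates}) with mass $v_e$ in type $(0,e)$, where $v$ is a positive
left eigenvector of $M(0)$. Let $\hat n_{je}$ be the integral of the mean
population of type $(j,e)$ against $e^{-a}$. Then $\hat n_{2e}=r(0)v_e$. Let
$t_i$ be the sum of the $\hat n_{je}$ with $3-j-e=i$. If $r(0)\le1$, then
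$v_e\ge\hat n_{2e}$, and the mean equations give
\begin{gather*}
(1+3\rho)t_3\ge t_1,\qquad(1+2\rho)t_2\ge3\rho t_3+3t_0,\\
(1+\rho)t_1=2\rho t_2,\qquad t_0=\rho t_1 .
\end{gather*}
Elimination yields $12\rho^3+\rho^2\le6\rho+1$. This is false for
$\rho\ge3/4$, that is, for $u\ge6/7$.

\head{Conclusion}
We have determined the degree and clustering exponents of a family of
locally grown networks with a finite edge/node ratio. The family extends
the copying model and covers the CNN algorithm. Clustering that decays more
slowly than $1/k$ needs no built-in hierarchy or geometry, since unequal
sociability and delayed recording can each produce it. Snowball recruitment
offers a reason for the two WIW degree exponents to differ by one.

The comparison with WIW has limits. Our laws are asymptotic, with the
network size tending to infinity before the degree, and we have made no fit
to the data. The double power law counts all acquaintances of a recruit,
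whereas WIW counts only those who have joined. We do not reproduce the
exponent $3$ of the WIW invitation tree, and the particular process
simulated in~\cite{cs} remains unsolved.

\end{document}
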